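# Exact ageing exponents of the linear response in curvature-driven phase ordering

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-time linear response of the noiseless Ginzburg-Landau model with a non-conserved scalar order parameter is calculated in every dimension $d\ge2$, without a closure approximation. For a quench from weak disorder, in the finite-size scaling limit, the autoresponse is proved to be an integral over the intersection of the domain walls at the two times. This holds through the disappearance of domains in $d=2$, and up to the first singularity of the walls in $d\geq3$. The ageing exponent is $a=(d-1)/2$, so the proposed relation $a=1/z$ holds only in two dimensions. Bounds on the response to a uniform field give the same exponent through all singularities. An explicit cross-over at $t-s\sim s^{1/2}$ yields the conjectured exponent of the zero-field-cooled susceptibility, with exact amplitudes in $d=2$ and $d=3$.

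---

Coarsening ferromagnets are the simplest systems which age, and their linear response serves as a reference for that of glasses [1,2]. We consider a non-conserved scalar order parameter, whose domains grow as $t^{1/z}$ with $z=2$. The autoresponse at time $t$ to a field applied at time $s$ has a stationary part and an ageing part $R_{\rm ag}$. For large $s$ at fixed $t/s$ one expects

$$R_{\rm ag}(t,s)\simeq s^{-1-a}f_R(t/s),\qquad \hat R_{\rm ag}(t,s)\sim s^{d/z-1-a},\qquad \chi_{\rm ag}(t,s)=\int_s^{t-1}\!du\,R_{\rm ag}(t,u)\sim s^{-\hat a}. \tag{1}$$

Here $\hat R$ is the response to a spatially uniform pulse, and $\chi$ is the zero-field-cooled susceptibility with a microscopic cut-off.

Henkel, Paessens and Pleimling [3] argued that $a=1/z$ in all dimensions $d>1$ whenever equilibrium correlations decay exponentially (their class S). They tested this on the thermoremanent magnetization of the $2D$ Glauber-Ising model, using the form $f_R(x)=r_0x^{1+a-\lambda_R/z}(x-1)^{-1-a}$ given by local scale invariance [4]. Gaussian auxiliary-field approximations give instead $a=(d-1)/2$, with a singularity $(x-1)^{-d/2}$ [5–7], but they are uncontrolled. In the recent symmetry-based theory [8], $a$ is a free parameter.

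From simulations of the susceptibility, Corberi, Lippiello and Zannetti [9] proposed

$$\hat a=(d-1)/4\quad(d<3),\qquad \hat a=1/2\quad(d>3), \tag{2}$$

with a logarithm in $d=3$. The approximation of [5] does not reproduce this. Arguments based on interface roughening have been offered [10,11], but to our knowledge neither $a$ nor $\hat a$ has been derived from the equation of motion of a class S system.

We do this for the zero-temperature Ginzburg-Landau equation

$$\partial_t\phi=\Delta\phi+2\phi F+h,\qquad F=1-\phi^2 . \tag{3}$$

Its response $G(x,t;y,s)=\delta\phi(x,t)/\delta h(y,s)|_{h=0}$ is the positive Green function of

$$\mathcal L=\partial_t-\Delta+4-6F .$$

We write $G(t,s)$ for the corresponding operator, $\tau=t-s$, $n=d-1$, and $\gamma_\tau$ for the heat kernel. The stationary part is $G_0=e^{-4\tau}\gamma_\tau$, and $G_0\le G\le e^{2\tau}\gamma_\tau$. Then $\hat R_{\rm ag}=\int dy\,(G-G_0)$, while $R_{\rm ag}$ is the volume average of $(G-G_0)(x,t;x,s)$, as measured with a random field [12].

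The quench is defined on a torus of integer side $L$. Let $g(\cdot,\theta)=e^{\theta\Delta}\xi$, where $\xi$ is white noise on the unit torus. Then $\eta(x)=L^{-d/2}g(x/L,L^{-2})$ is a Gaussian field whose variance and correlation length are of order one. Fix any $\theta_0>0$ and set

$$\phi(x,0)=\tanh(\varepsilon\eta(x)),\qquad \varepsilon=e^{-2\theta_0L^2}. \tag{4}$$

This weak-disorder scaling is that of Hairer, Lê and Rosati [13], who studied the unperturbed dynamics. Walls form at time $\theta_0L^2$ on the nodal set of $g(\cdot,\theta_0)$, which is almost surely smooth.

Let $\Gamma_\theta$ be the mean curvature flow of that set in the unit torus, and $H$ its mean curvature. Let $K$ be the Green function of the Jacobi operator $\partial_\theta-\Delta_\Gamma-|A|^2$, where $|A|^2$ is the sum of the squared principal curvatures. Unless stated otherwise, we take

$$s=\theta'L^2,\qquad t=\theta L^2,\qquad \theta_0<\theta'<\theta,\qquad L\to\infty ,$$

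so that $t/s$ is fixed and $L\propto s^{1/2}$. The letters $c,C$ denote positive constants independent of $L$. We prove four statements.

**(A)** For any smooth initial state with $|\phi|<1$ and $|\nabla\phi|\le F$, in finite or infinite volume, and for all $s<t$,

$$\tfrac32(1-e^{-4\tau})F(t)\;\le\;\hat R_{\rm ag}(t,s)\;\le\;\tfrac32\,G(t,s)F(s). \tag{5}$$

**(B)** For the quench (4), whatever singularities the walls develop,

$$c/L\le\langle\hat R_{\rm ag}(t,s)\rangle\le C/L . \tag{6}$$

**(C)** Let $\Gamma_\theta$ be non-empty. If $d\ge3$, let the flow be smooth up to $\theta$. If $d=2$, exclude only the finitely many $\theta$ at which a loop vanishes, and let $\Gamma$ denote the loops surviving at $\theta$. The following then holds almost surely. If $\Gamma_\theta$ and $\Gamma_{\theta'}$ meet transversally, at the local angle $\psi$, then

$$L^{d+1}R_{\rm ag}(t,s)\longrightarrow 3\int_{\Gamma_\theta\cap\Gamma_{\theta'}}\frac{K(y,\theta;y,\theta')}{|\sin\psi(y)|}\,d^{d-2}y . \tag{7}$$

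For $d=2$ the integral is a sum. If $H$ has only simple zeros on $\Gamma_\theta$, meaning $\nabla H\neq0$ where $H=0$, then for $t=\theta L^2$ and $1\ll\tau\ll L^2$,

$$R_{\rm ag}(t,t-\tau)=(4\pi\tau)^{-n/2}\left[\frac1L\int_{\Gamma_\theta}Q\!\left(\frac{H\tau}{L}\right)dS+o\!\left(\frac1{L+\tau}\right)\right],\qquad Q(v)=\frac{3(v\coth v-1)}{\sinh^2v}. \tag{8}$$

**(D)** In the setting of (C), let $H$ have only simple zeros on $\Gamma_\theta$. Suppose also that no $\Gamma_{\theta''}$ with $\theta'\le\theta''<\theta$ is tangent to $\Gamma_\theta$ at a point where $\Gamma_{\theta''}$ is at rest. Then

$$\chi_{\rm ag}(t,s)\simeq\begin{cases}\dfrac{9\sqrt2\,\zeta(3/2)}{16\pi}\;L^{-1/2}\displaystyle\int_{\Gamma_\theta}|H|^{-1/2}dS, & d=2,\\[3mm] \dfrac{|\Gamma_\theta|}{4\pi}\,\dfrac{\ln L}{L}, & d=3,\end{cases} \tag{9}$$

and $c/L\le\chi_{\rm ag}\le C/L$ for $d\ge4$.

By comparison with (1), each of (6) and (7) gives

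$$a=\frac{d-1}{2}, \tag{10}$$

while (D) gives (2), including the logarithm.

The general-position conditions can be met. The 3-jet of $g(\cdot,\theta_0)$ is a non-degenerate Gaussian vector, and a multiple zero of $H$ on the nodal set imposes $d+1$ independent conditions on it. Almost surely there is no such zero, and all the conditions then hold at least for $\theta$ near $\theta_0$.

We begin with the inequalities. We then determine the wall profile and the Green function, take the trace, and finally compare with earlier work.

To prove (A), differentiate (3) at $h=0$:

$$\mathcal L\,\partial_i\phi=0,\qquad \mathcal L1=4-6F,\qquad \mathcal LF=2(|\nabla\phi|^2-F^2). \tag{11}$$

The first identity implies $\mathcal L|\nabla\phi|\le0$. Hence $Z=|\nabla\phi|-F$ obeys $\mathcal LZ+2(|\nabla\phi|+F)Z\le0$ and stays non-positive. This is the known preservation of Modica's inequality [14]. It follows that $\mathcal LF\le0$.

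For any $f$ one has $\partial_u[G(t,u)f(u)]=G(t,u)\mathcal Lf(u)$. Taking $f=F$ shows that $Y(u)=G(t,u)F(u)$ is non-increasing. Taking $f=1$ gives

$$\hat R_{\rm ag}(t,s)=G(t,s)1-e^{-4\tau}=6\int_s^t du\,e^{-4(u-s)}Y(u).$$

Inserting $F(t)\le Y(u)\le Y(s)$ proves (5).

We need one more consequence of (11). Let $\mathcal LW=0$, and suppose that at some time $t_1$ we have $W\ge|\nabla\phi|$ and $F\le W+1-\beta$, with $0<\beta<1$. Then for $t\ge t_1$

$$F\le W+b(t),\qquad b(t)\le\beta^{-1}e^{-2(t-t_1)}, \tag{12}$$

where $\dot b=-2b(1-b)$ and $b(t_1)=1-\beta$. Indeed, $W\ge|\nabla\phi|$ persists, so $Z=F-W-b$ satisfies

$$\mathcal LZ+2(W+F-b)Z\le-\dot b-2b(2-b-F)\le0 ,$$

and the maximum principle applies.

We turn to the upper bound in (B). The event $\|\eta\|_{C^1}>L^2$ has probability at most $Ce^{-cL^4}$. Since $G(t,s)1\le e^{2t}$, it contributes negligibly to (6), and almost surely it occurs for only finitely many $L$. Outside this event (A) applies, and $|\phi|,|\nabla\phi|\le\varepsilon e^{2t}L^2$.

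Define $t_1$ by $\varepsilon e^{2t_1}=\mu:=L^{-d-5}$. By Duhamel's formula the cubic terms contribute $O(\mu^3L^6)$ in $C^1$, so

$$\phi(x,t_1)=\mu L^{-d/2}\big[g(x/L,\theta_1)+O_{C^1}(L^{-2})\big],\qquad \theta_1=\theta_0+O(L^{-2}\ln L). \tag{13}$$

Let $m$ be the spatial mean of $\eta$. It is Gaussian with variance $L^{-d}$ and is independent of the other Fourier modes. The derivative $\partial_m\phi$ is positive, is annihilated by $\mathcal L$, and equals $\mu(1+o(1))$ at $t_1$. Put

$$W=\Lambda\,\partial_m\phi,\qquad \Lambda=2L^{-d/2-1}\big(1+\|\nabla g(\cdot,\theta_1)\|_\infty\big).$$

By (13), the hypotheses of (12) hold with $\beta=\mu L^{-d/2-1}$, and $b(s)\le e^{-cL^2}$. Applying $G(t,s)$ to (12) and using (5) gives $Y(s)\le W(t)+b(s)[1+\frac32Y(s)]$. Therefore

$$\hat R_{\rm ag}(t,s)\le3W(t)+3b(s). \tag{14}$$

Now $\Lambda$ does not depend on $m$, the density of $m$ is at most $L^{d/2}$, and $\int dm\,\partial_m\phi\le2$. Thus $\langle W\rangle\le2L^{d/2}\langle\Lambda\rangle\le C/L$, as required. Averaging over a monotone family is a device borrowed from level-set flows [15]; it needs no regularity of the walls.

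For later use, note that $\sup_xW(x,t)\le C\int dy\,W(y,t-1)$. Summing over integer times gives $\langle\sup_{x,t}W\rangle\le CL^{d+1}$. By (14) and the Borel-Cantelli lemma, almost surely for large $L$,

$$\|G(t,s)1\|_\infty\le L^{d+4}\qquad\text{for all }\theta'L^2\le s<t\le\theta L^2. \tag{15}$$

Next we determine the wall profile. From here on, constants may depend on the sample, and until further notice the flow is smooth up to $\theta$. Let $r(x,t)$ be the signed distance to the wall $L\Gamma_{t/L^2}$, positive in the plus phase. It is smooth in a tube $|r|<3cL$, where we write $\bar x$ for the nearest point of the wall. Let $\kappa(r/L)$ be a smooth cut-off equal to one for $|r|\le cL$ and to zero for $|r|\ge2cL$. Set

$$q=\tanh,\qquad \delta=L^{-1}\ln^4L,\qquad \omega=e^{-|r|}+L^{-3},\qquad E=\kappa\,(\phi-q(r)).$$

We claim that for times in $[\theta'L^2,\theta L^2]$

$$\|E\|_{C^3}\le C\delta,\qquad F+|\nabla\phi|+|\nabla^2\phi|\le C\omega,\qquad |P\nabla^2E|\le C\delta^{9/8}, \tag{16}$$

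where $P$ projects orthogonally to $\nabla r$.

Consider first the formation of the walls, between $t_1$ and $t_2=t_1+C_1\ln L$ with $C_1$ large. Put $\ell=\ln^2L$. Changing $\phi(t_1)$ outside the ball $B(x_0,\ell)$ changes $\phi(x_0,t_2)$ by at most $e^{-c\ln^3L}$, since $G\le e^{2\tau}\gamma_\tau$.

If $x_0$ is farther than $2\ell$ from the nodal set, then $\phi(t_1)$ has one sign in this ball and exceeds a fixed power of $1/L$ in modulus. Comparison with a uniform solution gives $\phi(x_0,t_2)=\pm1+O(1/L)$.

Otherwise, (13) traps $\phi(t_1)$ in the ball between the functions $q(\beta(\tilde r\pm C\delta))$. Here $\tilde r$ is the signed distance to the nearest tangent plane, and $\beta\asymp\mu L^{-d/2-1}$. For the odd one-dimensional solution starting from $q(\beta\tilde r)$, eq. (12) with $W=\phi'$ gives $F-b\le\phi'\le F$. For $\tilde r\ge0$ the difference $Z=q-\phi\ge0$ then obeys $Z'\le-qZ+b$, so $Z\le b$. In both cases $\phi(t_2)=q(r)+O(\delta)$.

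For later times we use barriers of a standard kind [16]. With $\alpha=|\nabla^2r|^2(\bar x,t)=O(L^{-2})$, motion by mean curvature gives

$$\partial_tr-\Delta r=\alpha r+O(r^2/L^3).$$

Let $p$ be the odd decaying solution of $-p''+(4-6q')p=-rq'$. It exists because the right-hand side is orthogonal to the zero mode $q'$, and it is $O(e^{-3|r|/2})$ together with its derivatives. Define

$$\phi^\pm=q(r\pm w(t))+\alpha\,p(r\pm w(t))\pm\sigma(t).$$

Join this to $\operatorname{sgn}r\pm\sigma$ by means of $\kappa$, at an exponentially small cost. Substitution gives

$$\pm\big[(\partial_t-\Delta)\phi^\pm-2\phi^\pm+2(\phi^\pm)^3\big]=q'\,(\dot w-\alpha w-6\sigma)+\dot\sigma+4\sigma+O(\sigma^2+L^{-2}\dot w+L^{-3}).$$

This is positive if $\sigma=C_2(\delta e^{t_2-t}+L^{-3})$ and $\dot w=6\sigma+C_2L^{-2}w$, with $w(t_2)=0$ and $C_2$ large. Then $w=O(\delta)$ and $\phi^-\le\phi\le\phi^+$. Interior parabolic estimates, applied to $\phi-q(r)$ and to $1\mp\phi$, give the first two bounds in (16).

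These bounds also complete (B). With positive probability $g(\cdot,\theta_0)$ is close to $\cos2\pi x_1$. The walls are then two graphs, which remain smooth for all times [17]. The volume average of $F$ is at least $c/L$, and (5) with Fatou's lemma gives the lower bound in (6).

For the last bound in (16) we use the Green function of a flat wall. It is the product of the $n$-dimensional heat kernel and the known kernel [18]

$$k_\tau(r,r')=e^{-4\tau}\gamma_\tau(r-r')+\tfrac34q'(r)q'(r')J_2+\tfrac32e^{-3\tau}\frac{\sinh r\,\sinh r'}{\cosh^2r\,\cosh^2r'}J_1,\qquad J_j=\int_{-2j\tau}^{2j\tau}\!dv\,\gamma_\tau(r-r'+v). \tag{17}$$

Uniformly in $r$, one has $\int dr'\,k_\tau\,[1+(r-r')^2]\le C$, and $k_\tau=\frac34q'(r)q'(r')+O(e^{-c\tau})$ in $L^1(dr')$.

Fix $(x_0,t_0)$ in the tube and let $\tilde r$ be the affine approximation of $r(\cdot,t_0)$ at $x_0$. Then

$$|q'(r)-q'(\tilde r)|\le C(|x-x_0|^2+t_0-t)/L .$$

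Since $1/L\le\delta$, it follows that

$$\big|(\partial_t-\Delta+4-6q'(\tilde r))E\big|\le C\delta^2\,(1+|x-x_0|^2+t_0-t).$$

Apply Duhamel's formula from time $t_0-T$. A derivative parallel to the flat wall acts on the heat kernel and costs $\tau^{-1/2}$. On $B(x_0,1)$ this gives

$$|\nabla_\parallel E|\le C\delta T^{-1/2}+C\delta^2T^{3/2},$$

which is $O(\delta^{5/4})$ for $T=\delta^{-1/2}$. Interpolation with $\|E\|_{C^3}\le C\delta$ yields $|\nabla\nabla_\parallel E|\le C\delta^{9/8}$. This proves (16).

We can now find the Green function. In this step $s<t$ are arbitrary times in $[\theta'L^2,\theta L^2]$. The idea is to build an approximate solution from the exact translation modes $\partial_i\phi$.

Let $u$ solve the Jacobi equation on the wall $L\Gamma$, and extend it constantly along normals. Define its *lift* $U=X\cdot\nabla\phi$, where $X=\kappa u\nabla r$. By (11),

$$\mathcal LU=(\partial_tX-\Delta X)\cdot\nabla\phi-2\,\partial_iX_j\,\partial_i\partial_j\phi .$$

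Where $\kappa=1$, this is the sum of

$$S_1=(\partial_tu-\Delta u-|\nabla^2r|^2u)\,\nabla r\cdot\nabla\phi,$$

$$S_2=\big[u|\nabla^2r|^2\nabla r+u\nabla(\partial_tr-\Delta r)-2\nabla^2r\,\nabla u\big]\cdot\nabla\phi-2\big(\nabla u\otimes\nabla r+u\nabla^2r\big):\nabla^2\phi .$$

The first factor of $S_1$ vanishes on the wall. It is bounded by $C|r|(L^{-1}|\nabla^2u|+L^{-2}|\nabla u|+L^{-3}|u|)$.

The expression $S_2$ vanishes identically when $\phi$ is replaced by $q(r)$. This follows from $\nabla u\cdot\nabla r=0$, $\nabla^2r\,\nabla r=0$ and $\nabla r\cdot\nabla(\partial_tr-\Delta r)=|\nabla^2r|^2$. So we may replace $\phi$ by $E$ in $S_2$, and second derivatives of $E$ then enter only through $P\nabla^2E$.

In the cut-off region $\omega\le2L^{-3}$. Altogether, (16) gives

$$|\mathcal LU|\le C\min(\delta^{9/8},\omega)\,(L^{-1}|u|+|\nabla u|)+CL^{-1}(1+|r|)\,\omega\,|\nabla^2u| .$$

Integrating or maximizing over $r$, we obtain for both the 1-norm and the sup-norm

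$$\|\mathcal LU\|\le CL^{-11/10}\big(L^{-1}\|u\|+\|\nabla u\|\big)+CL^{-1}\|\nabla^2u\|, \tag{18}$$

with the norms of $u$ taken on the wall.

We first bound $N_0=\sup_{s<t}\|G(t,s)1\|_\infty$, which is finite for each $L$. Fix a large $T$. Over a time $T$, the potential converges locally to that of a flat wall or of the bulk, uniformly in the base point. The Feynman-Kac formula and (17) therefore give

$$\|G(s+T,s)1-U(s+T)\|_\infty\le Ce^{-cT}+o(1),$$

where $U$ lifts the solution with $u(s+T)=3/2$. For this solution (18) is $O(L^{-21/10})$, whose time integral is $o(1)$. Duhamel's formula yields $N_0\le C(T)+[Ce^{-cT}+o(1)]N_0$. Hence $N_0\le C$.

Now let $U$ lift $K_L(\cdot,t;\bar y,s)$, where $K_L$ is $L^{-n}K$ with rescaled arguments. Put $a_y=\frac34q'(r(y,s))$, and $a_y=0$ outside the tube. Standard parabolic theory [19] gives, for $j\le2$,

$$\|\nabla^jK_L\|_1\le C\tau^{-j/2},\qquad \|\nabla^jK_L\|_\infty\le C\tau^{-(n+j)/2},$$

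and $K_L$ is asymptotic to the flat heat kernel for $\tau\ll L^2$. By (18), both $\|\mathcal LU\|_1$ and $\tau^{n/2}\|\mathcal LU\|_\infty$ are bounded by $C(L^{-11/10}\tau^{-1/2}+L^{-1}\tau^{-1})$. The integral of this over $1\le\tau\le\theta L^2$ is $o(1)$.

As before, $Z=G(\cdot,\cdot\,;y,s)-a_yU$ satisfies $\|Z(s+T)\|_1\le Ce^{-cT}+o(1)$, uniformly in $y$. Moreover,

$$Z(t)=G(t,s+T)Z(s+T)-a_y\int_{s+T}^tdt'\,G(t,t')\,\mathcal LU(t').$$

Let $N_1=\sup_{\tau\ge1}\tau^{n/2}\sup_{x,y}G$, again finite for each $L$. Estimate the first term and the first half of the integral with $N_1$ and the 1-norm. Estimate the second half with $N_0$ and the sup-norm. For $\tau\ge2T$,

$$\tau^{n/2}\|Z(t)\|_\infty\le[Ce^{-cT}+o(1)]N_1+o(1).$$

Since $|U|\le C\tau^{-n/2}$, this shows first that $N_1\le C$. As $T$ is arbitrary, it then shows that, uniformly as $L,\tau\to\infty$,

$$G(x,t;y,s)=\tfrac34\,q'(r(x,t))\,q'(r(y,s))\,K_L(\bar x,t;\bar y,s)+o(\tau^{-n/2}). \tag{19}$$

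The error is localized at the walls. To see this, use the identity

$$G=G_0+G_0*6F*G_0+G_0*6F*G*6F*G_0,$$

where $*$ is composition in space-time. We have $F\le C\omega$ and $\omega(x',t')\le\omega(x,t)e^{|x-x'|+C|t-t'|/L}$. Also $G_0e^{|x|+C\tau/L}\le Ce^{-3\tau/2}\gamma_{2\tau}$. With $N_1\le C$, these give for $\tau\ge1$

$$0\le G-G_0\le C\tau^{-n/2}\,\omega(x,t)\,\omega(y,s)+Ce^{-\tau}\omega(x,t). \tag{20}$$

In two dimensions the smoothness assumption can be removed. The only singularities are loops which shrink to points [20], and they stay at a positive distance from the other loops.

Shortly before such an event, the loop lies in a disc $|x-x_e|<\rho_1L$, with $\rho_1$ as small as we wish. A larger disc of fixed radius $\rho_2L$ avoids the other walls. Say the loop encloses the plus phase. From then on we build $\phi^\pm$ from the remaining loops, but inside the larger disc we replace $\phi^+$ by

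$$q(\rho(t)-|x-x_e|)+\sigma,\qquad \dot\rho=-(2\rho_2L)^{-1},$$

starting from $\rho=2\rho_1L$. This is a supersolution, because its residual is $q'\,(|x-x_e|^{-1}+\dot\rho-6\sigma)+(4+o(1))\sigma>0$. After a time $6\rho_1\rho_2L^2$ the modification is exponentially small.

Thus (16) holds for the surviving loops outside a space-time neighbourhood $\mathcal N$ of the dying ones. This neighbourhood stays at distance $cL$ from the surviving tubes and ends a time $cL^2$ before $t=\theta L^2$. The proofs of (19) and (20) therefore apply to the Green function $G'$ obtained by setting $F=0$ in $\mathcal N$.

Outside the tubes the modified potential exceeds 3. With $G_3=e^{-3\tau}\gamma_\tau$, this gives $G'\le G_3+G'*6\,\mathbf 1_{\rm tube}*G_3$. Hence $G'(x,t;x',t')\le e^{-cL}$ for $(x',t')\in\mathcal N$. By (15),

$$G-G'=G'*6F\mathbf 1_{\mathcal N}*G$$

is exponentially small at time $t$. So (19) and (20) hold for $G$ up to a negligible error.

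It remains to take the trace. Write $r_t=r(x,t)$ and $r_s=r(x,s)$, with foot points $\bar x_t$ and $\bar x_s$, and put

$$I(t,s)=L^{-d}\int dx\,e^{-(|r_t|+|r_s|)/2}.$$

Combining (19) and (20), the error on the diagonal is at most $o(\tau^{-n/2})[\omega(x,t)\omega(x,s)]^{1/2}+Ce^{-\tau}\omega(x,t)$. The square root has volume average at most $I+O(L^{-5/2})$. Therefore

$$R_{\rm ag}=\frac{3}{4L^d}\int dx\,q'(r_t)\,q'(r_s)\,K_L(\bar x_t,t;\bar x_s,s)+o(\tau^{-n/2})\Big[I+\frac1{L+\tau}\Big]. \tag{21}$$

Eq. (20) alone gives $R_{\rm ag}\le C\tau^{-n/2}[I+(L+\tau)^{-1}]$ for all $\tau\ge1$.

If the two walls meet transversally, use $r_t$ and $r_s$ as coordinates normal to their intersection. The Jacobian is $1/|\sin\psi|$ and the intersection has measure of order $L^{d-2}$, so $I=O(L^{-2})$. Since $\frac34(\int q')^2=3$ and $K_L=L^{-n}K$, eq. (21) becomes (7).

If $\tau/L^2$ is small, put $D(y)=-r(y,s)$ for $y$ on the wall at time $t$. After rescaling, $LD/\tau\to H$ in $C^1$ as $\tau/L^2\to0$. Along the normal through $y$ one has $r_s=(1+o(1))r_t-D$. The two foot points correspond up to $O(\tau/L)=o(\sqrt\tau)$, so $K_L\simeq(4\pi\tau)^{-n/2}$. The normal integral is

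$$\tfrac34\int dr\,q'(r)\,q'(r-D)=Q(D),$$

with error $o(e^{-|D|/4})$.

Because $H$ has simple zeros, the coarea formula gives

$$I\le CL^{-d}\int dS\,e^{-|D|/4}\le\frac{C}{L+\tau}. \tag{22}$$

Finally, $D$ may be replaced by $H\tau/L$. For bounded $\tau/L$ their difference tends to zero. For $\tau/L\to\infty$ both choices give $\tau^{-1}[3\nu+o(1)]$, where $\nu=\int_{\{H=0\}}|\nabla H|^{-1}$, since $\int_{\mathbb R}Q=3$. This proves (8).

To obtain (D), integrate over $\tau$. The tangency condition says that $(x,u)\mapsto(r(x,t),r(x,u))$ has rank two on its zero set. Hence $\int du\,I(t,u)=O(1)$ over any range $t-u\ge cL^2$, and such a range contributes only $O(L^{-n})$.

For shorter times, (22) gives $R_{\rm ag}\le C\tau^{-n/2}/(L+\tau)$, and we may insert (8).

- For $d\ge4$ the integral is of order $1/L$.
- For $d=3$ the range $1\ll\tau\ll L$, where $Q\simeq1$, gives the logarithm in (9).
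- For $d=2$ the range $\tau\sim L$ dominates, and dominated convergence gives

$$L^{1/2}\chi_{\rm ag}\to(4\pi)^{-1/2}\int_0^\infty dv\,v^{-1/2}Q(v)\int_{\Gamma_\theta}|H|^{-1/2}dS .$$

Since $Q=\frac32(v\coth v)''$, its Mellin transform is $\int_0^\infty v^{k-1}Q\,dv=3\cdot2^{1-k}(k-2)\Gamma(k)\zeta(k-1)$. At $k=1/2$, with $\zeta(-1/2)=-\zeta(3/2)/4\pi$, this yields the constant in (9). The proofs are complete.

We now compare with earlier work. At fixed $\tau$, eq. (8) is proportional to the wall density $1/L$, which is the picture behind $a=1/z$. The argument of [3], however, needs this proportionality for $\tau\sim s$. Between $\tau\sim1$ and $\tau\sim s$ a perturbation spreads along the wall, and the wall leaves the point where it was perturbed. Together these effects multiply $\tau R_{\rm ag}$ by $L^{2-d}$. The factor equals one in $d=2$, where [3] tested the relation. In three dimensions we find $a=1$ in place of $1/2$.

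The two values debated in two dimensions both occur. A field switched off a time of order $s$ before the measurement, as in a thermoremanent protocol, probes (7) and sees $a=1/2$. The zero-field-cooled susceptibility is dominated by $\tau\sim L$, the time a wall needs to move by its own width, and sees $\hat a=1/4$. No roughening is involved, since (3) contains no noise.

For $L\ll\tau\ll L^2$, eq. (8) becomes

$$R_{\rm ag}\simeq r_0\,\tau^{-(d+1)/2},\qquad r_0=3\,(4\pi)^{-(d-1)/2}\,\nu . \tag{23}$$

This is the singularity $(t-s)^{-1-a}$ of local scale invariance, with the exponent (10). Its amplitude is fixed by the points where the walls are momentarily at rest, and is positive whenever $H$ changes sign. The Gaussian approximations [5–7] thus have the correct $a$ but the wrong singularity.

Statement (A) also constrains an infinite system with a fixed initial law. If $\langle F\rangle\sim t^{-1/2}$ and (1) holds, the lower bound in (5) forces $a\le(d-1)/2$.

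For an averaged converse, displace the walls at time $s$ by $\phi\mapsto\tanh(m+\operatorname{artanh}\phi)$. This preserves $|\nabla\phi|\le F$, and $\partial_m\phi(t)=G(t,s)F(s)$. By (5), the average of $\hat R_{\rm ag}$ over $|m|\le cs^{1/2}$ is at most $3/(2cs^{1/2})$, for any $c>0$ and all $t>s$. This matches (10), whereas $a=1/z$ would require $\hat R_{\rm ag}\sim s^{(d-3)/2}$.

In conclusion, we have derived the ageing response of a class S ferromagnet from its equation of motion, and found $a=(d-1)/2$ and $\hat a=\min\{(d-1)/4,\,1/2\}$. Statements (B)–(D) are proved in the limit where the system size, the initial domain size and $s^{1/2}$ grow together. Carrying these exponents over to an infinite system at fixed $\varepsilon$ rests on the usual scaling hypothesis. For $d\ge3$, only (A) and (B) are proved beyond the first singularity. We have not determined $\lambda_R$, nor treated thermal noise, which may change the cross-over time and with it $\hat a$.

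---

[1] A. J. Bray, Adv. Phys. **43**, 357 (1994).

[2] M. Henkel and M. Pleimling, *Non-Equilibrium Phase Transitions*, Vol. 2 (Springer, 2010).

[3] M. Henkel, M. Paessens and M. Pleimling, Europhys. Lett. **62**, 664 (2003).

[4] M. Henkel, M. Pleimling, C. Godrèche and J.-M. Luck, Phys. Rev. Lett. **87**, 265701 (2001).

[5] L. Berthier, J.-L. Barrat and J. Kurchan, Eur. Phys. J. B **11**, 635 (1999).

[6] G. F. Mazenko, Phys. Rev. E **69**, 016114 (2004).

[7] M. Henkel and M. Pleimling, arXiv:cond-mat/0412479.

[8] M. Henkel, arXiv:2504.16857.

[9] F. Corberi, E. Lippiello and M. Zannetti, Phys. Rev. E **63**, 061506 (2001); arXiv:cond-mat/0307542.

[10] F. Corberi, C. Castellano, E. Lippiello and M. Zannetti, arXiv:cond-mat/0311046.

[11] M. Henkel, M. Paessens and M. Pleimling, Phys. Rev. E **69**, 056109 (2004).

[12] A. Barrat, Phys. Rev. E **57**, 3629 (1998).

[13] M. Hairer, K. Lê and T. Rosati, Probab. Theory Relat. Fields **186**, 957 (2023).

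[14] L. Modica, Commun. Pure Appl. Math. **38**, 679 (1985); T. Ilmanen, J. Differential Geom. **38**, 417 (1993).

[15] L. C. Evans and J. Spruck, J. Geom. Anal. **5**, 77 (1995).

[16] X. Chen, J. Differential Equations **96**, 116 (1992); G. Bellettini and M. Paolini, Differential Integral Equations **8**, 735 (1995).

[17] K. Ecker and G. Huisken, Ann. Math. **130**, 453 (1989).

[18] H. R. Jauslin, Helv. Phys. Acta **61**, 901 (1988).

[19] A. Friedman, *Partial Differential Equations of Parabolic Type* (Prentice-Hall, 1964).

[20] M. A. Grayson, Ann. Math. **129**, 71 (1989).
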